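\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbf K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\sW}{\mathsf W}
\newcommand{\sA}{\mathsf A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title[Criteria for the Kramers-Fokker-Planck operator]
{Complete criteria for compactness and return to equilibrium for the planar Kramers-Fokker-Planck operator with polynomial electromagnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

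\begin{document}

\begin{abstract}
Following the work of B. Helffer and Z. Karaki (2020) on bounded magnetic fields, we study the Kramers-Fokker-Planck operator (KFP) when the electric potential and the magnetic field are arbitrary polynomials. In the plane, we determine all the fields for which the resolvent is compact, and all those for which the return to equilibrium is exponential. For a confining potential, both answers are given by the growth of the potential and the magnetic flux through its level bands. The compactness criterion is semialgebraic in the coefficients. We prove that no criterion of this kind exists in dimension three, even without magnetic field. The proofs rely on approximate conservation laws along algebraic curves going to infinity.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
The Kramers-Fokker-Planck equation governs the density of Brownian particles in a force field. Two basic questions are whether its generator has compact resolvent, and whether its solutions return to equilibrium exponentially fast. Without magnetic field, F. H\'erau and F. Nier \cite{HerNi} answered them for potentials which are elliptic at infinity. B. Helffer and F. Nier \cite[Conjecture 1.2]{HeNi} then proposed that the resolvent is compact exactly when that of the Witten Laplacian is. Wider classes of potentials were treated by W.-X. Li \cite{Li1,Li2}, by M. Ben Said, F. Nier and J. Viola \cite{BNV}, and by M. Ben Said \cite{BS1,BS2}. The goal set out in \cite{BS1} is a theory for polynomials of any degree, on the model of the one which the nilpotent approach \cite{HeNo} gives for the Witten Laplacian.

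Magnetic fields were considered by Z. Karaki on the torus \cite{Ka1,Ka2}, and by B. Helffer and Z. Karaki on $\R^d$ \cite{HK}. The latter assume that the field $B$ is bounded and ask what happens when it is not. W.-X. Li and J. Zeng \cite{LZ} allow $|B|\le C\langle\nabla V\rangle^{\delta}$ with $\delta<2/3$, provided that $|\nabla^2V|\le C\langle\nabla V\rangle^{s}$ with $s<4/3$.

In this article we answer both questions in the plane for all polynomial fields, with no assumption of ellipticity, of sign or of relative size. To our knowledge, no compactness criterion covering all planar polynomials was available, even for $B=0$. We also show that an algebraic answer is impossible in dimension three, and we settle the generic confining case in that dimension.

\subsection{Statement of the results}
Let $d=2$ or $3$. Given a real potential $V$ and a magnetic field $B$ on $\R^d$, the KFP operator is
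\begin{equation}\label{defK}
K=X+\cO,\quad X=v\cdot\nabla_x+(v\times B-\nabla V)\cdot\nabla_v,\quad \cO=-\Delta_v+\frac{v^2}4-\frac d2 .
\end{equation}
For $d=2$ the field is a scalar function $b$, and $v\times B=(bv_2,-bv_1)$. We denote by $\K$ the closure in $L^2(\R^{2d})$ of $K$ defined on $C_0^\infty$. By \cite[Theorem 1.1]{HK}, if $B$ and $\nabla V$ are locally bounded, then $\K$ is maximally accretive and its domain is $\{u\in L^2: Ku\in L^2\}$. If $e^{-V}\in L^1$, the kernel of $\K$ contains the normalized Maxwellian $\cM=c\,e^{-V/2-v^2/4}$. We then say that \emph{the return to equilibrium is exponential} if, for some $C>0$,
\[
\|e^{-t\K}u-\langle u,\cM\rangle\cM\|\le Ce^{-t/C}\|u\|,\qquad t\ge0,\ u\in L^2 .
\]

We first take $d=2$. Our criterion uses the following objects.
\begin{itemize}
\item $\cP$ is the field of germs at $s=+\infty$ of real semialgebraic functions, that is, of algebraic Puiseux series.
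\item A \emph{frame} is one of the four systems of coordinates $x=(s,y)$ obtained by rotating $(x_1,x_2)$ by a multiple of $\pi/2$. The velocity is rotated accordingly, so that \eqref{defK} keeps its form.
\item A \emph{strip} consists of a frame, an axis $\gamma\in\cP$ with $\gamma=O(s)$, and a width $r\in\cP$ with $0<r\le1$. We attach to it the slope $\beta=\lim\gamma'(s)$, the function $\mu(s)=\frac d{ds}V(s,\gamma(s))$, and the polynomials in $z$
\[
W_s(z)=V(s,\gamma+rz)-V(s,\gamma),\qquad A_s(z)=\int_{\gamma}^{\gamma+rz}b(s,y)\,dy .
\]
We write $|W_s|$ and $|A_s|$ for the sums of the moduli of their coefficients.
\end{itemize}

\begin{defi}
A strip is a \emph{trap} if one of the following holds as $s\to+\infty$.
\begin{itemize}
\item[(F)] (Flat) $r=1$ and $|\mu|+|W_s|=O(1)$.
\item[(D)] (Drift) $|A_s|\to\infty$ and $|\mu|+|W_s|=O(|A_s|)$.
\item[(S)] (Stable) $\mu=O(1)$, the polynomials $W_s,A_s$ have limits $W,A$, and for some $p\in\R$ the polynomial
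\[
U_p(z)=W(z)+\frac{(p+A(z))^2}{2(1+\beta^2)}
\]
has a strict local minimum.
\end{itemize}
\end{defi}

Our main result is:

\begin{thm}\label{thmA}
Let $V$ and $b$ be real polynomials on $\R^2$. Then $\K$ has compact resolvent if and only if no strip is a trap.
\end{thm}

For confining potentials the answer can be given without strips, and it extends to the return to equilibrium. We introduce the local flux
\[
\Phi(x)=\int_{\Omega(x)}|b(x')|\,dx',\qquad \Omega(x)=\{x':\ |x'-x|\le1,\ |V(x')-V(x)|\le1\}.
\]

\begin{thm}\label{thmB}
Let $V$ and $b$ be real polynomials on $\R^2$, with $e^{-V}\in L^1$.
\begin{itemize}
\item[(i)] $\K$ has compact resolvent if and only if $V(x)/|x|\to+\infty$ and $\Phi(x)\to0$ as $|x|\to\infty$.
\item[(ii)] The return to equilibrium is exponential if and only if $\Phi$ is bounded and $\liminf_{|x|\to\infty}V(x)/|x|>0$.
\end{itemize}
\end{thm}

The next theorem explains the restriction to the plane.

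\begin{thm}\label{thmC}
\begin{itemize}
\item[(i)] Let $d=2$. For every $n$, the pairs $(V,b)$ of degree at most $n$ for which $\K$ has compact resolvent form a semialgebraic set. For rational coefficients, compactness can be decided by an algorithm.
\item[(ii)] Let $d=3$ and $B=0$. The polynomials $V$ of degree at most $23$ for which $\K$ has compact resolvent do not form a semialgebraic set.
\end{itemize}
\end{thm}

We do not classify all the fields in dimension three, but the generic confining case has a simple answer.

\begin{thm}\label{thmD}
Let $V$ and $B$ be polynomials on $\R^3$ of degrees $n\ge2$ and $m$, with principal parts $V_n$ and $B_m$. Assume that $V_n>0$ outside the origin, that $\operatorname{div}B=0$, and that $B_m\cdot\nabla V_n$ is nonzero and has no multiple factor. Then $\K$ has compact resolvent if and only if $m\le n-2$, and the return to equilibrium is exponential if and only if $m\le n-1$.
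\end{thm}

\begin{remark}
Here are some planar examples.
\begin{itemize}
\item If $V$ has degree $n\ge2$ and positive principal part, and $b$ has degree $m$, then $0<\limsup|x|^{n-1-m}\Phi(x)<\infty$. The thresholds are again $m\le n-2$ and $m\le n-1$. In a harmonic well, the return to equilibrium is thus exponential exactly when $b$ is affine.
\item For $V=x_1^2+(1+x_1^2)^Nx_2^2$ and $b=x_1^m$, one has $\sup_{x_2}\Phi\asymp|x_1|^{m-N-1/2}$ for large $|x_1|$. The resolvent is compact if $m\le N$, and the return to equilibrium is not exponential if $m>N$. Since $|\nabla V|=2|x_1|$ on the axis $x_2=0$, compactness allows $b$ to exceed any given power of $|\nabla V|$.
\item For $V=-x_1^2x_2^2/2$ and $b=\lambda(x_1+x_2)$, a trap must be of type (S), with $r\asymp1/s$ and $\gamma=O(1/s)$. The resolvent is compact if and only if $|\lambda|\le1$.
\item For $b=0$ and $V=f(x_1x_2)$ with $f$ nonconstant, the resolvent is compact if and only if $f$ has no local minimum. This is not the condition proposed in \cite{HeNi}. Indeed, for $f(t)=t^3-t$ the one-dimensional Witten Laplacian is strictly positive. By scaling, that of $V$ is bounded below by $c|x|^2$, so it has compact resolvent.
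\end{itemize}
\end{remark}

\begin{remark}
We prove no maximal estimate, and we obtain no explicit rate. Several of our tools have a history. Limiting polynomials come from \cite{HeNo,HeNi}. Multipliers were used for the compactness problem in \cite{Li2}, following an idea of N. Lerner, and semialgebraic geometry in \cite{BS1}. The role of first integrals for diffusions with a large drift appears in \cite{BHN}. The guiding centre and the adiabatic invariant used in our quasimodes are classical \cite{No,Ar}. Lemma \ref{lemlog} is an elementary planar case of the constructions behind Lipschitz stratifications \cite{Pa}.
\end{remark}

\section{Escaping sequences for the Kramers-Fokker-Planck operator with a smooth electromagnetic field}

In this section $V$ and $B$ are only assumed to be smooth. Throughout the paper, $\chi\in C_0^\infty((-1,1);[0,1])$ equals $1$ on $[-\frac12,\frac12]$. With $D=\nabla_v+v/2$ we have $\cO=D^*D$. Hence, for $u\in C_0^\infty$ and $\lambda\in\R$,
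\begin{equation}\label{energy}
\|\nabla_vu\|^2+\tfrac14\|vu\|^2-\tfrac d2\|u\|^2=\|Du\|^2=\operatorname{Re}\langle(K-i\lambda)u,u\rangle .
\end{equation}

An \emph{escaping sequence} is a sequence of functions $u_k\in C_0^\infty(\R^{2d})$ and of real numbers $\lambda_k$ such that
\[
\|u_k\|=1,\qquad \inf_{\supp u_k}|x|\to\infty,\qquad \eta_k:=\|(K-i\lambda_k)u_k\|\ \text{ is bounded}.
\]
It is called \emph{null} if $\eta_k\to0$.

\begin{prop}\label{propesc}
\begin{itemize}
\item[(i)] $\K$ has compact resolvent if and only if there is no escaping sequence with $\lambda_k=0$.
\item[(ii)] If $e^{-V}\in L^1$, the return to equilibrium is exponential if and only if there is no null escaping sequence.
\end{itemize}
\end{prop}

\begin{proof}
The fields $\partial_t+X$, $\partial_{v_j}$ and $[\partial_{v_j},X]$ span $\R^{1+2d}$. H\"ormander's theorem \cite{Ho} therefore gives
\[
\|w\|_{H^\delta}\le C(\|(\partial_t+K)w\|+\|w\|),
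\]
with $\delta>0$, for smooth $w$ supported in a fixed compact set. We apply this to $w=e^{-i\lambda t}\chi(t)\psi u$, with $\psi\in C_0^\infty(\R^{2d})$. Using \eqref{energy}, we get
\begin{equation}\label{local}
\|\psi u\|_{H^\delta}+|\lambda|^\delta\|\psi u\|\le C_\psi(\|(K-i\lambda)u\|+\|u\|).
\end{equation}

Let $u_k\in C_0^\infty$ be such that $u_k$ and $(K-i\lambda_k)u_k$ are bounded. If $\sup_k\|1_{|x|\ge R}u_k\|\to0$ as $R\to\infty$, then $(u_k)$ is relatively compact, by \eqref{energy} and \eqref{local}. Otherwise, along a subsequence, $\|1_{|x|\ge R_k}u_k\|\ge c>0$ with $R_k\to\infty$. The commutator of $K$ with $\chi(|x|/R_k)$ is $O(|v|/R_k)$. So the functions $(1-\chi(|x|/R_k))u_k$, once normalized, form an escaping sequence, which is null if $(K-i\lambda_k)u_k\to0$. Since $C_0^\infty$ is a core and escaping sequences tend weakly to $0$, this proves (i).

For (ii), both $\mathbb C\cM$ and $\cM^\perp$ are invariant under the semigroup. By the Gearhart-Pr\"uss theorem \cite{Pr}, the contraction semigroup on $\cM^\perp$ decays exponentially if and only if, for some $c>0$,
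\[
\|(\K-i\lambda)u\|\ge c\|u\|,\qquad \lambda\in\R,\quad u\in D(\K)\cap\cM^\perp .
\]
This inequality excludes null escaping sequences. If it fails, there are $u_k\in C_0^\infty$ with $\|u_k\|=1$, $\langle u_k,\cM\rangle\to0$ and $(K-i\lambda_k)u_k\to0$. It suffices to rule out the first case of the alternative above. In that case $\lambda_k$ is bounded by \eqref{local}, and a limit $u\perp\cM$ satisfies $\|u\|=1$, $Du=0$ and $Ku=i\lambda u$. Thus $u=f(x)\cM$ with $v\cdot\nabla f=i\lambda f$. This forces $f$ to be constant, a contradiction.
\end{proof}

Given an escaping sequence, we write $d\rho_k=|u_k|^2dx\,dv$, and $\rho_k(Z)=\rho_k(Z\times\R^d)$ for $Z\subset\R^d$. By \eqref{energy},
\begin{equation}\label{moment}
\int v^2d\rho_k+\|\nabla_vu_k\|^2\le C .
\end{equation}

\begin{lem}\label{lemmult}
For each escaping sequence there is $C$ with the following properties. If $g$ is real and Lipschitz near $\supp u_k$, with $|g|\le1$ and $|\nabla_vg|\le\langle v\rangle$ on this set, then
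\[
\Big|\int Xg\,d\rho_k\Big|\le C\sqrt{\eta_k}.
\]
If $q(x,v)$ is odd in $v$ and $|q|\le|v|$, then $|\int q\,d\rho_k|\le C\sqrt{\eta_k}$.
\end{lem}

\begin{proof}
We have $\|Du_k\|^2\le\eta_k$. As $X$ is divergence free,
\[
\int Xg\,|u|^2=-2\operatorname{Re}\langle(K-i\lambda)u,gu\rangle+2\int g|Du|^2+2\operatorname{Re}\langle Du,u\nabla_vg\rangle ,
\]
which gives the first bound. Let $\check u(x,v)=u(x,-v)$. Since $\cO\ge1$ on odd functions, $\|u-\check u\|\le2\|Du\|$. The second bound follows from
\[
\Big|\int q|u|^2\Big|=\frac12\Big|\int q\,(|u|^2-|\check u|^2)\Big|\le\|u-\check u\|\,\|vu\|.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thmA}}

\subsection{General strategy}
Along a curve going to infinity, polynomial fields are almost invariant by translation. This provides a momentum $p$ which is almost conserved, up to the effect of the longitudinal force. In a trap, functions of $p$ and of the energy give an escaping sequence. When there is no trap, we exclude escaping sequences by applying Lemma \ref{lemmult} to three multipliers.

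We use the following standard facts \cite{BCR}. The field $\cP$ is real closed and stable under differentiation. Each $f\in\cP\setminus\{0\}$ is analytic for large $s$, is equivalent to some $cs^\alpha$, and satisfies
\begin{equation}\label{slow}
f'=O(|f|/s).
\end{equation}
We also use \emph{curve selection}: if a semialgebraic function on a semialgebraic set $Z\subset\R^2$ is not $O(1)$ (resp. not $o(1)$) as $s\to+\infty$, then the same is true along the graph of some element of $\cP$ contained in $Z$.

Let $\gamma\in\cP$ with $\gamma=O(s)$, and let $T=\partial_s+\tau(s,y)\partial_y$ be a locally Lipschitz vector field. We set
\[
\sW=V(s,y)-V(s,\gamma),\quad \sA=\int_\gamma^yb(s,y')\,dy',\quad h=\frac{v^2}2+\sW,\quad p=v_1+\tau v_2-\sA .
\]
Since $Xv_1=bv_2-\partial_sV$ and $Xv_2=-bv_1-\partial_yV$, we have
\begin{equation}\label{cons}
Xh=-\mu v_1,\qquad Xp=-TV-v_1T\sA+v_2\,v\cdot\nabla\tau,\qquad TV=\mu+T\sW .
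\end{equation}

In a strip we use the variable $z=(y-\gamma)/r$ and take $\tau=\gamma'+r'z$, so that $T$ is the derivative in $s$ at fixed $z$. For bounded $z$, \eqref{slow} gives
\begin{equation}\label{strip}
\tau\to\beta,\qquad\nabla\tau=O(1/s),\qquad T\sW=O(|W_s|/s),\qquad T\sA=O(|A_s|/s).
\end{equation}
If $W_s\to W$ and $A_s\to A$, then $p$ and $h$ converge, locally uniformly in $(z,v)$, to
\begin{equation}\label{limits}
p_\infty=v_1+\beta v_2-A(z),\qquad h_\infty=\frac{v^2}2+W(z)=\frac{\xi^2}{2(1+\beta^2)}+U_{p_\infty}(z),
\end{equation}
where $\xi=v_2-\beta v_1$.

\subsection{Construction of quasimodes}

\begin{prop}\label{propquasi}
If some strip is a trap, there is an escaping sequence with $\lambda_k=0$. It can be chosen null if $|A_s|\to\infty$ and $|\mu|+|W_s|=o(|A_s|)$.
\end{prop}

\begin{proof}
In each case we construct $u_k$ such that, in the variables $(s-k,z,v)$, the support of $u_k$ lies in a fixed compact set, $|u_k|\ge c>0$ on a fixed open set, and $|Ku_k|\le C$. The Jacobian is $r(s)\sim r(k)$, so this gives $\|Ku_k\|\le C\|u_k\|$.

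\emph{Type} (F). By \eqref{strip}, $\nabla V$ is bounded for $|z|\le1$. The magnetic term annihilates radial functions of $v$, and we take $u_k=\chi(s-k)\chi(z)\chi(v^2)$.

\emph{Type} (S). Let $z_0$ be a strict local minimum of $U_{p_0}$, with value $h_0$. Choose $\delta,\delta'>0$ such that $U_p(z_0\pm\delta)>h_0+2\delta'$ for $|p-p_0|\le2\delta'$, and set
\[
u_k=1_{|z-z_0|<\delta}\ \chi\Big(\frac{p-p_0}{\delta'}\Big)\chi\Big(\frac{h-h_0}{\delta'}\Big)\chi(s-k).
\]
By \eqref{limits}, for large $k$ this function vanishes near $z=z_0\pm\delta$, so it is smooth. It equals $\chi(s-k)$ near the point $z=z_0$, $\xi=0$, $p_\infty=p_0$. By \eqref{cons} and \eqref{strip}, $Xp$ and $Xh$ are bounded on its support.

\emph{Type} (D). Let $a=|A_s|$ and $\eps=(|\mu|+|W_s|)/a$, which is bounded. The polynomial $A_s/a$ has a nonconstant limit. Hence $|A_s'|\asymp a$ on some interval $|z-z_0|\le3\delta$. We fix a large $M$ and work in the region $|z-z_0|\le2\delta$, $|v|\le2M$, for large $s$. There we define the guiding centre $\zeta$ by
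\[
A_s(\zeta)=-p=A_s(z)-v_1-\tau v_2,\qquad|\zeta-z_0|<3\delta .
\]
Then $|\zeta-z|\le C|v|/a$, and the $v$-derivatives of $\zeta$ of order $1$ and $2$ are $O(1/a)$.

Write $\tilde V(s,z)=V(s,\gamma+rz)$ and $G=TV=\partial_s\tilde V$. We have $G=O(\eps a)$, while $\partial_zG$ and $\partial_sG$ are $O(\eps a/s)$. We apply $X$ to the definition of $\zeta$. By \eqref{cons} and $\partial_sA_s'=O(a/s)$,
\[
A_s'(\zeta)X\zeta=G(s,z)+v_1\big(\partial_sA_s(z)-\partial_sA_s(\zeta)\big)+O(1/s)=G(s,z)+O(1/s).
\]
In particular $X\zeta=O(\eps)+o(1)$. The quotient $W_s'/A_s'=\partial_yV/b$ and its $z$-derivative are $O(\eps)$. Therefore
\begin{align*}
X\big[\tilde V(s,\zeta)\big]&=v_1G(s,\zeta)+W_s'(\zeta)X\zeta\\
&=G(s,z)\Big(v_1+\frac{W_s'(z)}{A_s'(z)}\Big)+O(\eps)=-\frac Gb\,Xv_2+O(\eps).
\end{align*}
The function $G/b=rG/A_s'$ and its gradient in $x$ are $O(\eps)$. As $X(v^2/2+V)=0$, we conclude that
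\[
E:=\frac{v^2}2+\tilde V(s,z)-\tilde V(s,\zeta)-\frac Gb\,v_2\qquad\text{satisfies}\qquad XE=O(\eps).
\]
Moreover $|E-v^2/2|\le C\eps|v|$ with $C$ independent of $M$, and the $v$-derivatives of $E-v^2/2$ of order $1$ and $2$ are $O(\eps)$. For $M$ large enough, the function
\[
u_k=e^{-E/2}\,\chi\Big(\frac E{M^2}\Big)\chi\Big(\frac{\zeta-z_0}\delta\Big)\chi\Big(\frac{s-k}M\Big)
\]
vanishes near the boundary of our region and has the required properties.

Suppose finally that $\eps\to0$, and let $f_M=e^{-v^2/4}\chi(v^2/2M^2)$. Uniformly as $k\to\infty$,
\begin{align*}
u_k&=\chi\big(\tfrac{z-z_0}\delta\big)\chi\big(\tfrac{s-k}M\big)f_M+o(1),\\
Ku_k&=\chi\big(\tfrac{z-z_0}\delta\big)\Big(\tfrac{v_1}M\chi'\big(\tfrac{s-k}M\big)f_M+\chi\big(\tfrac{s-k}M\big)\cO f_M\Big)+o(1).
\end{align*}
Thus $\limsup_k\|Ku_k\|/\|u_k\|\le C/M$, and a diagonal extraction gives a null sequence.
\end{proof}

\subsection{Semialgebraic decomposition of a sector}
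We fix a frame and work in the sector $\cC=\{s\ge s_0,\ |y|\le2s\}$, increasing $s_0$ when needed.

\begin{lem}\label{lemlog}
Let $\mathcal F$ be a finite subset of $\cP[y]$. There is a Lipschitz vector field $T=\partial_s+\tau\partial_y$ on $\cC$ such that
\[
|\tau|\le C,\qquad|\nabla\tau|\le C/s,\qquad|Tf|\le C|f|/s\quad\text{for all }f\in\mathcal F .
\]
\end{lem}

\begin{proof}
Each nonzero $f\in\mathcal F$ factors as $f_0(s)\prod_l(y-y_l(s))$, with $y_l\in\cP[i]$. Let $\gamma_1<\dots<\gamma_N$ be the real parts of all these roots, together with $0$. We set
\[
\tau=(1-\vartheta)\gamma_j'+\vartheta\gamma_{j+1}'\quad\text{at}\quad y=(1-\vartheta)\gamma_j+\vartheta\gamma_{j+1},\quad 0\le\vartheta\le1,
\]
and $\tau=\gamma_1'$ for $y\le\gamma_1$, $\tau=\gamma_N'$ for $y\ge\gamma_N$. Applying \eqref{slow} to $\gamma_{j+1}-\gamma_j$, we get $|\partial_y\tau|\le C/s$. We have $T\vartheta=0$, and two consecutive $\gamma_j$ never have opposite signs. So \eqref{slow} also gives $|\tau|\le C|y|/s$ and $|T\tau|\le C|y|/s^2$. This proves the bounds on $\tau$. Finally
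\[
|T(y-y_l)|\le|\tau(s,y)-\tau(s,\operatorname{Re}y_l)|+|\operatorname{Im}y_l'|\le C|y-y_l|/s ,
\]
and we conclude by the Leibniz rule.
\end{proof}

Let $\Gamma\subset\cP$ consist of $0$ and of the real parts of the roots in $y$ of those of $\partial_sV$, $\partial_yV$, $b$ which are not identically zero. For $x=(s,y)\in\cC$ we set
\[
\ell(x)=\min_{\gamma\in\Gamma}|y-\gamma(s)|\le2s,\qquad\bar\ell=\min(1,\ell).
\]
The minimum is attained in $\Gamma_0=\{\gamma\in\Gamma:\gamma=O(s)\}$, so $\ell$ is Lipschitz. Up to finitely many curves, $\cC$ is the union of the sets
\[
\cC_\gamma=\{x\in\cC:\ |y-\gamma(s)|=\ell(x)>0\},\qquad\gamma\in\Gamma_0 .
\]
If $|y'-y|\le\ell(x)$, each of the roots satisfies $|y'-y_l|\le2|y-y_l|$. Hence
\begin{equation}\label{doubling}
|\nabla V(s,y')|\le C|\nabla V(x)|,\qquad|b(s,y')|\le C|b(x)|\qquad\text{for }|y'-y|\le\ell(x).
\end{equation}
The factorization also gives $\ell|\partial_yb|\le C|b|$. With Lemma \ref{lemlog} for $\mathcal F=\{b\}$, we obtain
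\begin{equation}\label{gradb}
\ell\,|\nabla b|\le C|b| .
\end{equation}

We write $\mu_\gamma,\sW_\gamma,\sA_\gamma$ for the objects attached to $\gamma\in\Gamma_0$. Let $W^*_\gamma(s,t)$ and $A^*_\gamma(s,t)$ be the values of $|W_s|$ and $|A_s|$ for the axis $\gamma$ when $r$ is replaced by $t>0$. They are polynomials in $t$ with nonnegative coefficients and no constant term. By \eqref{doubling} and the equivalence of norms on polynomials of bounded degree, we have on $\cC_\gamma$
\begin{equation}\label{onC}
|\mu_\gamma|\le C|\nabla V|,\quad|\sW_\gamma|\le W_\gamma^*(s,\ell)\le C\ell|\nabla V|,\quad|\sA_\gamma|\le A_\gamma^*(s,\ell)\le C\ell|b| .
\end{equation}

Suppose that the graph of $\tilde\gamma\in\cP$ lies in $\cC_\gamma$. Then the strip with axis $\tilde\gamma$ and width $r=\bar\ell(s,\tilde\gamma(s))$ satisfies
\begin{equation}\label{newstrip}
|\mu|+|W_s|\le C\big(\bar\ell\,|\nabla V|+|\mu_\gamma|\big),\qquad|A_s|\ge\bar\ell\,|b| ,
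\end{equation}
the right-hand sides being taken at $(s,\tilde\gamma(s))$. Indeed, the bound on $W_s$ follows from \eqref{doubling}, and $A_s'(0)=rb$. By \eqref{slow} and \eqref{onC},
\[
|\mu-\mu_\gamma|=\Big|\frac d{ds}\sW_\gamma(s,\tilde\gamma(s))\Big|\le C\frac\ell s|\nabla V|\le C\bar\ell\,|\nabla V| .
\]

\begin{lem}\label{lemdich}
Assume that there is no trap of type {\rm(F)} or {\rm(D)}. Let $\Lambda\ge1$, $\gamma\in\Gamma_0$ and
\[
Z_\gamma=\{x\in\cC_\gamma:\ \bar\ell\,|\nabla V|\le\Lambda(1+\bar\ell\,|b|)\}.
\]
Uniformly on $Z_\gamma$ as $s\to\infty$, the function $\ell(|\nabla V|+|b|)$ is $o(|\mu_\gamma|)$ if $|\mu_\gamma|\to\infty$, and is $O(1)$ if $\mu_\gamma$ is bounded.
\end{lem}

\begin{proof}
By curve selection, it is enough to argue along a graph $y=\tilde\gamma(s)$ contained in $Z_\gamma$. Consider the strip of \eqref{newstrip}. Suppose first that $\bar\ell\ge c>0$ on the graph, so that $|\nabla V|+|\mu_\gamma|\le C(1+|b|)$. If $|b|\to\infty$, the strip is of type (D). If $b$ is bounded, the strip with axis $\tilde\gamma$ and width $1$ is of type (F). Hence $\bar\ell=\ell\to0$.

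If $\ell|b|$ were neither $O(1)$ nor $o(|\mu_\gamma|)$, we would have $\ell|b|\to\infty$ and $\mu_\gamma=O(\ell|b|)$, and the strip would be of type (D). This gives the bound on $\ell|b|$, and the bound on $\ell|\nabla V|$ follows from the definition of $Z_\gamma$.
\end{proof}

\subsection{Three multipliers}
We may multiply an escaping sequence by the elements of a partition of unity which is homogeneous of degree $0$ in $x$, since the commutators with $K$ are $O(|v|/|x|)$. So, if there is an escaping sequence (resp. a null one), there is one which is supported in the interior of $\cC\times\R^2$, in one of the four frames. We fix such a sequence in this subsection.

The first multiplier controls the region where the electric force dominates.

\begin{lem}\label{lemM1}
There is $C$ such that, for all $L\ge1$ and all $k$,
\[
\int\frac{\ell\,|\nabla V|}{L+\ell+\ell|b|}\ \frac{d\rho_k}{\langle v\rangle^2}\le C\Big(\frac1L+\sqrt{\eta_k}\Big).
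\]
\end{lem}

\begin{proof}
Let $\omega=\ell/(L+\ell+\ell|b|)$, so that $\omega\le1$ and $\omega|b|\le1$. By \eqref{gradb}, $|\nabla(1/\omega)|\le C/(\omega\ell)$, and therefore $|\nabla\omega|\le C\omega/\ell\le C/L$. The function $\omega_j=\omega\sgn\partial_jV$ is Lipschitz with the same bounds, because $\partial_jV$ can change sign only where $\omega=0$. For $g=-\omega_j\arctan v_j$, we have
\[
Xg=\frac{\omega|\partial_jV|}{1+v_j^2}-\frac{\omega_j\,(v\times B)_j}{1+v_j^2}+O(|v|/L).
\]
The second term is odd in $v$ and bounded by $|v|$. We apply both parts of Lemma \ref{lemmult} and sum over $j=1,2$.
\end{proof}

The second one controls the region where the force along a curve dominates.

\begin{lem}\label{lemM2}
Let $\gamma\in\Gamma_0$ and let $Z\subset\cC$ be measurable. Then $\rho_k(Z)\to0$ in each of the following cases:
\begin{itemize}
\item[(a)] $|\mu_\gamma|\to\infty$, and $|\sW_\gamma|+|\sA_\gamma|=o(|\mu_\gamma|)$ uniformly on $Z$;
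\item[(b)] the sequence is null, $\liminf|\mu_\gamma|>0$, and $|\sW_\gamma|+|\sA_\gamma|=O(|\mu_\gamma|)$ uniformly on $Z$.
\end{itemize}
\end{lem}

\begin{proof}
We drop the index $\gamma$. Let $T$ be given by Lemma \ref{lemlog} for $\mathcal F=\{\sW,\sA\}$, and set $P=p/\mu$, $Q=h/\mu$. We have $|\sW|\le|\mu Q|+v^2/2$ and $|\sA|\le|\mu P|+C|v|$. So \eqref{cons} gives, on the whole of $\cC\times\R^2$,
\[
XP=-1+O\Big(\frac{|Q|+|v||P|+v^2}s\Big),\qquad XQ=-v_1+O\Big(\frac{|v||Q|}s\Big).
\]
For $\kappa,N\ge1$, the function $g=-\arctan(\kappa P)\,\chi(Q/N)$ then satisfies $|g|\le\pi/2$ and
\[
|\nabla_vg|\le C\frac{\kappa+|v|}{|\mu|},\qquad\Big|Xg-\frac{\kappa\,\chi(Q/N)}{1+\kappa^2P^2}\Big|\le C\frac{|v|}N+C_{\kappa,N}\frac{\langle v\rangle^2}s .
\]
If $\kappa=1$ or $|\mu|\to\infty$, Lemma \ref{lemmult} yields
\[
\limsup_k\int\frac{\kappa\,\chi(Q/N)}{1+\kappa^2P^2}\,d\rho_k\le C\Big(\frac1N+\limsup_k\sqrt{\eta_k}\Big),
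\]
with $C$ independent of $\kappa$ and $N$.

Let $Z^M=Z\times\{|v|\le M\}$. In case (a), $P$ and $Q$ tend to $0$ uniformly on $Z^M$, so $\limsup\rho_k(Z^M)\le C/\kappa$ for every $\kappa$. In case (b), they are bounded on $Z^M$, and we take $\kappa=1$ and let $N\to\infty$. In both cases $\rho_k(Z^M)\to0$, and \eqref{moment} concludes the proof.
\end{proof}

The third one leads to a mechanical system with one degree of freedom.

\begin{lem}\label{lemM3}
Consider a strip such that $r\to0$ and $|\mu|+|W_s|+|A_s|$ is bounded. If it is not of type {\rm(S)}, then $\rho_k(\{|y-\gamma|\le Lr\})\to0$ for every $L$.
\end{lem}

\begin{proof}
The coefficients of $W_s$ and $A_s$ are bounded elements of $\cP$, so $W_s\to W$ and $A_s\to A$. Let $\nu$ be a vague limit point of the images of $\rho_k$ under $(x,v)\mapsto(z,v)$. We must show that $\nu=0$. By \eqref{moment}, $\int\langle v\rangle^2d\nu<\infty$.

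Let $\varphi\in C_0^\infty(\R^3)$ and $g=r(s)\varphi(z,v)$. We have $r\partial_yV=W_s'$, $rb=A_s'$ and $r\partial_sV=rTV-\tau W_s'$. By \eqref{strip}, $Xg-X_\infty\varphi$ tends uniformly to $0$ as $s\to\infty$, where
\[
X_\infty=\xi\,\partial_z+(A'v_2+\beta W')\partial_{v_1}-(A'v_1+W')\partial_{v_2}.
\]
As $g$ and $\nabla_vg$ are $O(r)$, Lemma \ref{lemmult} gives $\int X_\infty\varphi\,d\nu=0$. The functions \eqref{limits} are first integrals of $X_\infty$. Hence
\begin{equation}\label{inv}
\int f(p_\infty,h_\infty)\,X_\infty\varphi\ d\nu=0
\end{equation}
for smooth $f$. This says that the image of the measure $(X_\infty\varphi)\nu$ under $(p_\infty,h_\infty)$ vanishes, so \eqref{inv} holds for every bounded Borel function $f$.

For $z_0\in\mathbb Q$ and an integer $n\ge1$, let
\[
S=\{(z,v):\ |p_\infty|+|h_\infty|\le n,\ \ h_\infty-U_{p_\infty}(z')\ge1/n\ \text{ for all }z'\ge z_0\}.
\]
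Let $\psi\in C_0^\infty((z_0,\infty))$. The set $S\cap\{z\in\supp\psi\}$ is compact and, by \eqref{limits}, does not meet $\{\xi=0\}$. In \eqref{inv} we take $f(p_\infty,h_\infty)=1_S$ and $\varphi=\psi(z)\theta$, where $\theta\in C_0^\infty(\R^3)$ equals $\sgn\xi$ near this compact set. We get
\[
\int_S|\xi|\,\psi'(z)\,d\nu=0 .
\]
So the $z$-marginal of $1_S|\xi|\nu$ is a multiple of the Lebesgue measure on $(z_0,\infty)$. Being finite, it vanishes there, and $\nu(S\cap\{z>z_0\})=0$. The same argument applies to the half-lines $(-\infty,z_0)$.

The polynomial $U_p$ has no strict local minimum. For each $z$, we therefore have $U_p\le U_p(z)$ on $[z,\infty)$ or on $(-\infty,z]$. Thus the countably many null sets just found cover $\{\xi\ne0\}$. Finally, the Sobolev inequality in $v_2$ gives
\[
\rho_k(\{|\xi|<\delta\})\le4\delta\,\|u_k\|\,\|\partial_{v_2}u_k\|\le C\delta ,
\]
so that $\nu(\{\xi=0\})=0$.
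\end{proof}

\subsection{End of the proof of Theorem \ref{thmA}}\label{endA}
If there is a trap, the resolvent is not compact, by Propositions \ref{propquasi} and \ref{propesc}.

Assume that there is no trap and that an escaping sequence is supported in $\cC\times\R^2$. Lemma \ref{lemM1} with $L=1$ gives
\[
\int\frac{\bar\ell\,|\nabla V|}{1+\bar\ell\,|b|}\ \frac{d\rho_k}{\langle v\rangle^2}\le C .
\]
Together with \eqref{moment}, this shows that for $\Lambda$ large enough the sets of Lemma \ref{lemdich} satisfy $\sum_{\gamma\in\Gamma_0}\rho_k(Z_\gamma)\ge\frac12$. We reach a contradiction by proving that $\rho_k(Z_\gamma)\to0$ for each $\gamma$.

If $|\mu_\gamma|\to\infty$, this follows from Lemma \ref{lemdich}, \eqref{onC} and Lemma \ref{lemM2}(a).

Otherwise $\mu_\gamma$ is bounded, and $W_\gamma^*(s,1)\to\infty$ because there is no trap of type (F). The equation
\begin{equation}\label{rgamma}
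W_\gamma^*(s,r_\gamma)+A^*_\gamma(s,r_\gamma)=1
\end{equation}
then defines a width $r_\gamma\in\cP$ which tends to $0$. By Lemma \ref{lemdich} and \eqref{onC}, $(W_\gamma^*+A_\gamma^*)(s,\ell)$ is bounded on $Z_\gamma$. Since $(W_\gamma^*+A_\gamma^*)(s,tr_\gamma)\ge t$ for $t\ge1$, we get $Z_\gamma\subset\{|y-\gamma|\le Cr_\gamma\}$. Lemma \ref{lemM3}, applied to the strip $(\gamma,r_\gamma)$, gives $\rho_k(Z_\gamma)\to0$. \qed

\section{Proof of Theorem \ref{thmB}}

\subsection{Step 1: growth of the potential}
Assume that the return to equilibrium is exponential. By Proposition \ref{propesc}, there are $\kappa,R>0$ such that $\|Ku\|\ge\kappa\|u\|$ for $u\in C_0^\infty(\{|x|\ge R\})$. If the resolvent is compact, this holds for every $\kappa$, with $R$ depending on $\kappa$. Let $f(x)$ be smooth, bounded with bounded gradient, and supported in $\{|x|\ge R\}$. By truncation we may take $u=f\cM$. As $Ku=(v\cdot\nabla f)\cM$, we get
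\[
\int|\nabla f|^2e^{-V}dx\ge\kappa^2\int f^2e^{-V}dx .
\]
We now follow the argument of M. Gromov and V. Milman \cite{GM}. For $t\ge R$, choose $f=0$ for $|x|\le t$, $f=1$ for $|x|\ge t+4/\kappa$, and $|\nabla f|\le\kappa/2$. Then $I(t)=\int_{|x|\ge t}e^{-V}$ satisfies $I(t+4/\kappa)\le I(t)/4$, so that $I(t)\le Ce^{-\kappa t/4}$. Moreover $V\le V(x)+1$ on a disc of centre $x$ and radius $c\langle x\rangle^{-\deg V}$. Hence $\liminf V/|x|\ge\kappa/4$.

This proves that the conditions on $V$ in (i) and (ii) are necessary. From now on we assume that $\liminf V/|x|>0$. Every strip then satisfies $\lim\mu=\lim V(s,\gamma)/s\in(0,+\infty]$.

\subsection{Step 2: flux and strips}

\begin{lem}\label{lemflux}
\begin{itemize}
\item[(a)] $\Phi$ is bounded if and only if there is no strip such that $\mu+|W_s|=o(|A_s|)$.
\item[(b)] $\Phi$ tends to $0$ at infinity if and only if there is no strip such that $\mu+|W_s|=O(|A_s|)$.
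\end{itemize}
In each frame, and for large $s$, the inequality
\begin{equation}\label{weak}
\bar\ell\,|b|\le\eps\big(\bar\ell\,|\nabla V|+\mu_\gamma\big)\quad\text{on }\cC_\gamma,\quad\gamma\in\Gamma_0,
\end{equation}
holds for some $\eps>0$ if $\Phi$ is bounded, and for every $\eps>0$ if $\Phi\to0$.
\end{lem}

\begin{proof}
Given a strip, choose $\delta$ so small that the cells $\{|s-k|\le\delta,\ |z|\le\delta\}$ have diameter at most $1$ for large $k$. The integral of $|b|$ over such a cell is $\iint|A_s'(z)|\,dz\,ds\ge c|A_k|$. The cell is covered by at most $C(\mu(k)+|W_k|)$ bands $\{j\le V\le j+1\}$. It therefore contains a point $x_k$ such that
\[
\Phi(x_k)\ge c\,|A_k|/(\mu(k)+|W_k|).
\]
This proves the direct implications.

If there is no strip as in (a) (resp. (b)), curve selection and \eqref{newstrip} give \eqref{weak} for some (resp. every) $\eps$. It remains to show that \eqref{weak} implies $\Phi(x_0)\le C\eps$ for large $|x_0|$, with $C$ independent of $\eps$. We choose the frame so that $\Omega=\Omega(x_0)\subset\cC$.

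On each line, $V$ has at most $\deg V$ intervals of monotonicity. Hence $\int_\Omega|\nabla V|\le C$. For a fixed $C_1\ge2$, the part of $\Omega$ where $|b|\le C_1\eps|\nabla V|$ thus contributes $O(\eps)$. By \eqref{weak} and \eqref{onC}, we can choose $C_1$ so that this part contains all the points where $\ell\ge1$.

Let $\Omega_\gamma$ be the remaining part of $\Omega\cap\cC_\gamma$, and suppose it is not empty. On it, \eqref{weak} gives $\ell|b|\le2\eps\mu_\gamma$ and $\ell|\nabla V|\le\mu_\gamma$. Let $t=\sup_{\Omega_\gamma}\ell$. By \eqref{onC} and \eqref{slow},
\[
W^*_\gamma(s,t)\le C\mu_\gamma(s),\qquad A_\gamma^*(s,t)\le C\eps\mu_\gamma(s)\qquad\text{for }|s-s(x_0)|\le1 .
\]
For these $s$ and for $|n|\le t$, it follows that
\[
|b(s,\gamma+n)|\le C\eps\mu_\gamma/t,\qquad\frac d{ds}V(s,\gamma(s)+n)=\mu_\gamma\big(1+O(1/s)\big).
\]
By the second relation, the area of $\Omega_\gamma$ is at most $Ct/\mu_\gamma$. By the first, $\int_{\Omega_\gamma}|b|\le C\eps$.
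\end{proof}

\subsection{Step 3: end of the proof}
If $V/|x|\to+\infty$, then $\mu\to+\infty$ for every strip. A strip is then a trap exactly when $\mu+|W_s|=O(|A_s|)$. So (i) follows from Theorem \ref{thmA} and Lemma \ref{lemflux}(b).

We turn to (ii). If $\Phi$ is unbounded, Lemma \ref{lemflux}(a) gives a strip with $\mu+|W_s|=o(|A_s|)$, and $|A_s|\to\infty$ since $\lim\mu>0$. Proposition \ref{propquasi} provides a null escaping sequence.

Assume now that $\Phi$ is bounded and that a null escaping sequence is supported in $\cC\times\R^2$. We have
\begin{equation}\label{weak2}
\ell(1+|b|)\le C(\ell|\nabla V|+\mu_\gamma)\quad\text{on }\cC_\gamma .
\end{equation}
For $\ell\le1$ this follows from \eqref{weak} and $\mu_\gamma\ge c$. For $\ell\ge1$ we use in addition $\mu_\gamma\le C|\nabla V|$. By Lemma \ref{lemM1} and \eqref{moment}, for $L$ large enough the set
\[
Z=\{x\in\cC:\ \ell|\nabla V|\le L^{-1/2}(L+\ell+\ell|b|)\}
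\]
satisfies $\liminf\rho_k(Z)\ge\frac12$. On $Z\cap\cC_\gamma$, \eqref{weak2} gives
\[
\ell|\nabla V|\le L^{1/2}+CL^{-1/2}(\ell|\nabla V|+\mu_\gamma).
\]
For large $L$ this implies $\ell|\nabla V|\le C_L\mu_\gamma$, and then $\ell|b|\le C_L\mu_\gamma$ by \eqref{weak2}. By \eqref{onC} and Lemma \ref{lemM2}(b), $\rho_k(Z\cap\cC_\gamma)\to0$ for each $\gamma$, a contradiction. Proposition \ref{propesc}(ii) concludes the proof. \qed

\section{Proof of Theorem \ref{thmC}}

\subsection{The planar case}
In Subsection \ref{endA}, the absence of traps was only used through two consequences, required in each frame and for each $\gamma\in\Gamma_0$:
\begin{itemize}
\item the conclusion of Lemma \ref{lemdich} holds for every $\Lambda$;
\item if $\mu_\gamma$ is bounded, then $W^*_\gamma(s,1)\to\infty$, and the strip $(\gamma,r_\gamma)$ defined by \eqref{rgamma} is not of type (S).
\end{itemize}
These conditions are therefore equivalent to the compactness of the resolvent. The cardinality of $\Gamma$ is bounded in terms of $n$. For large $s$, its $j$-th element is the $j$-th smallest number among $0$ and the real parts of the roots of $\partial_sV(s,\cdot)$, $\partial_yV(s,\cdot)$ and $b(s,\cdot)$, zero polynomials being omitted. This number is a semialgebraic function of $s$ and of the coefficients of $(V,b)$. Derivatives, limits and strict local minima are described by first order formulas of the ordered field $\R$. So the two conditions form an explicit first order formula in the coefficients, and (i) follows from the Tarski-Seidenberg elimination of quantifiers.

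\subsection{A family of potentials in dimension three}
For real parameters $\sigma,t$ and $N>0$, we set
\begin{gather*}
F(q)=q^4-\sigma q^2+t,\qquad P(z_1,z_2)=z_1^4-z_1^2+z_2F(z_1)+Nz_2^3,\\
V(x)=P(z),\qquad z=(R^2x_1,Rx_2),\qquad R=1+x_3^2 .
\end{gather*}
The degree of $V$ is $23$. On functions of $(z,v)$ we have $X=R^2X_0+RX_1+X_2$, where
\[
X_0=v_1\partial_{z_1}-\partial_1P\,\partial_{v_1},\qquad X_1=v_2\partial_{z_2}-\partial_2P\,\partial_{v_2},
\]
and the coefficients of $X_2$ are bounded when $(z,v)$ is bounded. For fixed $z_2=a$, the field $X_0$ is the Hamiltonian field of
\[
H_a(z_1,v_1)=v_1^2/2+z_1^4-z_1^2+aF(z_1).
\]
For $|a|<1$, each orbit is periodic or converges to an equilibrium. The time average $\langle\cdot\rangle$ along it is thus given by an invariant probability measure with compact support. We define
\[
t_*(\sigma)=\sup\big\{\langle\sigma z_1^2-z_1^4\rangle:\ \text{orbits of }H_0\big\}.
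\]
For $e>0$, the set $\{H_0=e\}$ is a single periodic orbit. The averages $m_2(e)=\langle z_1^2\rangle$ and $m_4(e)=\langle z_1^4\rangle$ are analytic in $e$. By scaling, $m_2\asymp e^{1/2}$ and $m_4\asymp e$ as $e\to\infty$. So $t_*(\sigma)\asymp\sigma^2$ for large $\sigma$, whereas the orbits of bounded energy contribute $O(\sigma)$. For large $\sigma$, the supremum is therefore attained, and only at energies which tend to $+\infty$ with $\sigma$.

\begin{prop}\label{prop3d}
Let $\sigma$ be large. If $t>t_*(\sigma)$, then $\K$ has compact resolvent for all large $N$. If $t<t_*(\sigma)$, then for all large $N$ it does not.
\end{prop}

\subsection{Proof of Proposition \ref{prop3d}. Step 1: $t>t_*(\sigma)$}
We claim that there is $\delta\in(0,1)$, independent of $N$, such that $\langle F\rangle>0$ on every orbit of $H_a$ with $|a|\le\delta$. If not, there are $a_j\to0$ and compactly supported probability measures $\pi_j$, invariant under the flow of $H_{a_j}$, with $\int F\,d\pi_j\le0$. Then $\int z_1^4\,d\pi_j$ is bounded, and so is $\int v_1^2\,d\pi_j=\int z_1\partial_{z_1}H_{a_j}\,d\pi_j$. A weak limit $\pi$ is a probability measure, invariant under the flow of $H_0$, with $\int F\,d\pi\le0$. But Birkhoff's theorem gives $\int F\,d\pi=\int\langle F\rangle\,d\pi\ge t-t_*>0$. This proves the claim.

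Let $N$ be such that $\min F+3N\delta^2>0$, and suppose that there is an escaping sequence. For $M\ge1$ and $g=-MR^{-1}\arctan(v_2/M)$, we have
\begin{equation}\label{force}
Xg=\frac{\partial_2P(z)}{1+v_2^2/M^2}+O\Big(\frac{M|v|}R\Big),\qquad\partial_2P=F(z_1)+3Nz_2^2 .
\end{equation}
The function $\partial_2P$ is bounded below and tends to $+\infty$ with $|z|$. By Lemma \ref{lemmult} with $M=1$ and by \eqref{moment}, the images $\nu_k$ of $\rho_k$ under $(x,v)\mapsto(z,v)$ are tight. Since $|(x_1,x_2)|\le|z|$, it follows that $\rho_k(\{|x_3|\le L_k\})\to0$ for some $L_k\to\infty$. After multiplication by $1-\chi(x_3/L_k)$, we may assume that $R\to\infty$ uniformly on $\supp u_k$, and that $\nu_k$ converges weakly to a probability measure $\nu$.

Now $g$ and $\nabla_vg$ tend to $0$ on the supports. We use Lemma \ref{lemmult} and \eqref{force}, let $k\to\infty$ and then $M\to\infty$. Fatou's lemma gives
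\[
\int\partial_2P\,d\nu\le0 .
\]
In particular $F$ is $\nu$-integrable. The multipliers $g=R^{-2}\varphi(z,v)$, with $\varphi\in C_0^\infty(\R^5)$, give $\int X_0\varphi\,d\nu=0$. The flow of $X_0$ is complete in $\{|z_2|<1\}$, so it preserves the restriction of $\nu$ to $\{|z_2|\le\delta\}$. By Birkhoff's theorem and the claim,
\[
\int\partial_2P\,d\nu\ge\int_{|z_2|\le\delta}\langle F\rangle\,d\nu+(\min F+3N\delta^2)\,\nu(\{|z_2|>\delta\})>0 .
\]
This contradiction shows that the resolvent is compact.

\subsection{Proof of Proposition \ref{prop3d}. Step 2: $t<t_*(\sigma)$}
There is $e_0>0$ such that $\langle F\rangle<0$ on $\{H_0=e_0\}$. Near this orbit, and for $|a|\le2\delta$ with $\delta$ small, let $I(z_1,v_1,a)$ be the area enclosed by the orbit of $H_a$ through $(z_1,v_1)$. Let $I_0$ be the area enclosed by $\{H_0=e_0\}$. We have $H_a=\mathcal E(I,a)$, where $\mathcal E$ is smooth and $\partial_I\mathcal E>0$. The derivatives of the area of $\{H_a\le e\}$ with respect to $e$ and $a$ are the period and $-\oint F\,dt$. Hence $\partial_a\mathcal E=\langle F\rangle$, and
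\[
\partial_I\mathcal E\ \partial_aI=F-\langle F\rangle .
\]
So $\partial_aI$ has mean zero on each orbit. Putting $a=z_2$, we obtain a smooth function $\psi(z_1,v_1,z_2)$ with $X_0\psi=-\partial_{z_2}I$. We set
\[
J=I+R^{-1}v_2\psi,\qquad h=\frac{v_1^2+v_2^2}2+P(z)=\frac{v_2^2}2+\mathcal E(I,z_2)+Nz_2^3 .
\]
Since $X_0I=0$, $X_1I=v_2\partial_{z_2}I$ and $X_0h=X_1h=0$, the functions $XJ$ and $Xh$ are bounded when $v$ is bounded.

The derivative of $a\mapsto\mathcal E(I_0,a)+Na^3$ is negative at $0$. For large $N$ it is positive at $\delta$. The minimum $h_0$ of this function on $[0,\delta]$ is then smaller than its values at the endpoints. For $\delta'>0$ small enough and $k$ large, the function
\[
u_k=1_{\{0<z_2<\delta,\ |I-I_0|<2\delta'\}}\ \chi\Big(\frac{J-I_0}{\delta'}\Big)\chi\Big(\frac{h-h_0}{\delta'}\Big)\chi(v_3)\chi(x_3-k)
\]
is therefore smooth. In the variables $(z,x_3-k,v)$, it is supported in a fixed compact set, it equals $1$ on a fixed open set, and $Ku_k$ is bounded. The Jacobian $R^{-3}$ is equivalent to $k^{-6}$ on the support. Hence $\|Ku_k\|\le C\|u_k\|$, and the resolvent is not compact. \qed

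\subsection{End of the proof of Theorem \ref{thmC}}
Suppose that the set in (ii) is semialgebraic. Then so is the set of pairs $(\sigma,t)$ such that the resolvent is compact for all large $N$. By Proposition \ref{prop3d}, $t_*$ is semialgebraic for large $\sigma$, and hence differentiable for large $\sigma$.

Let $e$ be an energy at which the supremum $t_*(\sigma)$ is attained. We have $t_*(\sigma')\ge\sigma'm_2(e)-m_4(e)$ for all $\sigma'$, with equality at $\sigma'=\sigma$. Thus
\[
m_2(e)=t_*'(\sigma),\qquad m_4(e)=\sigma t_*'(\sigma)-t_*(\sigma).
\]
The virial identity $\langle v_1^2\rangle=4m_4-2m_2$ gives $e=3m_4-2m_2$. So $e$ is a semialgebraic function of $\sigma$, and it tends to $+\infty$. It follows that $m_2$ satisfies a nontrivial polynomial equation $Q(e,m_2(e))=0$ on a half-line, and by analyticity on $(0,\infty)$. It is then equivalent to some $ce^\alpha$ as $e\to0^+$.

However, as $e\to0^+$, the orbit tends to the two homoclinic loops of the hyperbolic point $0$. Its period is of order $|\log e|$, while $\oint z_1^2\,dt$ has a finite positive limit. Hence $m_2(e)\asymp1/|\log e|$, a contradiction. \qed

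\section{Proof of Theorem \ref{thmD}}

\subsection{Step 1: the conditions are sufficient}
We have $|\nabla V|\asymp|x|^{n-1}$ for large $|x|$. As in Lemma \ref{lemM1}, we apply Lemma \ref{lemmult} to
\[
g=-|x|^{1-n-m}\sum_j\partial_jV\,\arctan v_j .
\]
The magnetic part of $Xg$ is odd in $v$ and is $O(|v|)$, and $v\cdot\nabla_xg=O(|v|/|x|)$. Every escaping sequence therefore satisfies
\[
\int|x|^{n-1-m}\langle v\rangle^{-2}d\rho_k\le C\sqrt{\eta_k}+o(1).
\]
By \eqref{moment}, there is no escaping sequence if $m\le n-2$, and no null one if $m\le n-1$.

\subsection{Step 2: the conditions are necessary}
Let $m\ge n-1$ and $f=B_m\cdot\nabla V_n$. Since $f$ has no multiple factor, the set $\{f=0,\ \nabla f=0\}$ has dimension at most $1$. We apply the divergence theorem to $B_m$ in the two domains $\{V_n<1,\ \pm f>0\}$ and subtract. This gives
\[
2\int_{\{f=0,\ V_n<1\}}\frac{B_m\cdot\nabla f}{|\nabla f|}\,dS=\int_{\{V_n=1\}}\frac{|f|}{|\nabla V_n|}\,dS>0 .
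\]
So there is a point $x_*\ne0$ where $f=0$ and $B_m\cdot\nabla f>0$. At this point, $V_n$ has a nondegenerate minimum along the field line of $B_m$.

The fields $V^k=k^{-n}V(k\,\cdot)$ and $B^k=k^{-m}B(k\,\cdot)$ depend smoothly on $1/k$ and tend to $V_n$ and $B_m$. The following constructions are made in a fixed neighbourhood of $x_*$, with bounds uniform in $k$. The surface $\Sigma^k=\{B^k\cdot\nabla V^k=0\}$ is smooth and transverse to $B^k$. Let $\phi^k$ be the function which is constant along the field lines of $B^k$ and equals $V^k$ on $\Sigma^k$. Taylor's formula along these lines gives $V^k-\phi^k=(\theta^k)^2$, where $\theta^k$ is smooth and $B^k\cdot\nabla\theta^k\ge c>0$.

Back in the original variables, we set
\[
\phi=k^n\phi^k(\cdot/k),\qquad\theta=k^{n/2}\theta^k(\cdot/k),\qquad w=\frac{\nabla\theta\times\nabla\phi}{B\cdot\nabla\theta}.
\]
Then $w\times B=\nabla\phi$, $w\cdot\nabla V=0$, $w=O(k^{n-1-m})$ and $\nabla w=O(1/k)$. Therefore
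\[
E:=\frac{v^2}2+V-\phi-v\cdot w=\frac{v^2}2-v\cdot w+\theta^2\quad\text{satisfies}\quad XE=-v\cdot(v\cdot\nabla)w=O(v^2/k).
\]
Moreover $\cO e^{-E/2}=\frac12w\cdot(v-\frac w2)\,e^{-E/2}$. Choose $x_k\in k\Sigma^k$ with $x_k/k\to x_*$, fix $M\ge2$, and let $u_k=e^{-E/2}\chi(|x-x_k|/M)$. We get
\[
|Ku_k|\le C\big(k^{n-1-m}+k^{-1}+M^{-1}\big)\langle v\rangle^2e^{-E/2}\,1_{|x-x_k|\le M}.
\]
The surface $k\Sigma^k$ has curvature $O(1/k)$, and $|\theta|\asymp k^{n/2-1}\operatorname{dist}(\cdot,k\Sigma^k)$. For large $k$, the integrals of $e^{-\theta^2}$ over the balls of centre $x_k$ and radii $M$ and $M/2$ are thus both of order $M^2k^{1-n/2}$. Hence
\[
\|Ku_k\|\le C\big(k^{n-1-m}+k^{-1}+M^{-1}\big)\|u_k\|,
\]
with $C$ independent of $M$. After truncation in $v$, this gives an escaping sequence with $\lambda_k=0$. If $m\ge n$, a diagonal extraction gives a null one. Proposition \ref{propesc} concludes the proof. \qed

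\end{document}
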